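\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Isolated preperiodic points and free subsemigroups]{Isolated
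preperiodic points and free subsemigroups of noninvertible morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell and Tucker showed that in an automorphism group of a projective
variety with no free subsemigroup, an isolated periodic point of one
element is periodic for every element. We extend this to semigroups of
\'etale endomorphisms in every characteristic, and to amplified
endomorphisms in arbitrary semigroups of surjective morphisms. We also
show that in any semigroup of finite surjective morphisms of polynomial
growth, on any quasiprojective variety, isolated preperiodic points have
finite orbits. The \'etale case then follows from a growth alternative,
which we prove using the action of Frobenius on the fundamental group.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The starting point of this paper is a theorem of Bell and Tucker
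\cite[Theorem 1.4]{BT}. Here $\Per^{**}(g)$ is the set of periodic points
of $g$ that are isolated in the fixed locus of every iterate fixing them.

\begin{thm}\label{bt}
Let $G$ be a finitely generated group of automorphisms of a projective
variety. If $G$ has no free subsemigroup of rank two, then
$\Per^{**}(g_1)\subseteq\Per(g_2)$ for all $g_1,g_2\in G$.
\end{thm}

Its proof rests on the Tits alternative for automorphism groups and on a
study of nilpotent groups, both of which use invertibility. For
noninvertible maps, Bell, Huang, Peng, and Tucker \cite{BHPT} and Beaumont
\cite{Beaumont} treat pairs of morphisms polarized by the same line
bundle. Alternatives of Tits type are proved in \cite{BHPT} for the
projective line in characteristic 0 and for abelian varieties; see also
\cite{Zhang} for regular polynomial endomorphisms. To discuss general
finite morphisms we need some notation.

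\begin{defn}
For a finite morphism $f:X\lra X$ and integers $m\ge0$, $n\ge1$, let
$\Prep_{m,n}(f)$ be the closed set on which $f^m=f^{m+n}$. Let $\Prep(f)$
be the union of these sets, and let $\Prep^{**}(f)$ consist of the points
of $\Prep(f)$ that lie on no curve contained in any $\Prep_{m,n}(f)$.

We call $f$ \emph{amplified} if $X$ is projective and
$f^*L\otimes L^{-1}$ is ample for some line bundle $L$. A \emph{free pair}
is a pair of elements that freely generate a free semigroup. A finitely
generated semigroup has \emph{polynomial growth} if the words of length at
most $n$ in its generators represent $O(n^c)$ elements for some $c$.
\end{defn}

Bell and Tucker leave the following open \cite[Question 4.1]{BT}.

\begin{quest}\label{Q}
Let $S$ be a finitely generated semigroup of finite surjective
endomorphisms of a quasiprojective variety, with no free pair. Is
$\Prep^{**}(f)\subseteq\Prep(g)$ for all $f,g\in S$?
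\end{quest}

We have made two necessary adjustments to their wording. Periodic points
are replaced by preperiodic points, as the commuting maps $z^2$ and $z^3$
require, and the maps are assumed surjective (see Example \ref{surj-ex}).
Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a projective variety over a field of any characteristic, let
$S$ be a finitely generated semigroup of finite surjective endomorphisms
of $X$, and let $f\in S$. Assume either that every element of $S$ is
\'etale, or that $f$ is amplified. Then at least one of the following
holds:
\begin{itemize}
\item[(i)] every $x\in\Prep^{**}(f)$ has a finite orbit under $S$, so that
$\Prep^{**}(f)\subseteq\Prep(g)$ for all $g\in S$;
\item[(ii)] $S$ contains a free pair.
\end{itemize}
\end{thm}

Theorem \ref{bt} is the special case in which $S$ is a group of
automorphisms; even there, (i) gives finiteness of the whole orbit in every
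characteristic. The \'etale case includes all separable surjective
endomorphisms of smooth irreducible projective varieties with
pseudoeffective canonical class, since such maps are unramified. In the
amplified case nothing further is assumed about the other elements of $S$.
The two cases together settle Question \ref{Q} for $\bP^n$, and for all
normal irreducible projective varieties of Picard number one (Corollary
\ref{rank-one}).

We obtain the \'etale case by combining two theorems. The first needs
neither projectivity nor any condition on ramification or separability. It
is the analog for semigroups of the results on nilpotent groups in
\cite[Section 3]{BT}.

\begin{thm}\label{poly}
Let $X$ be a quasiprojective variety over any field, and let $S$ be a
finitely generated semigroup of finite surjective endomorphisms of $X$. If
$S$ has polynomial growth, then $Sx$ is finite for every $f\in S$ and every
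$x\in\Prep^{**}(f)$.
\end{thm}

\begin{thm}\label{growth}
Let $X$ be an irreducible projective variety over any field. A finitely
generated semigroup of \'etale endomorphisms of $X$ either has polynomial
growth or contains a free pair.
\end{thm}

We do not answer Question \ref{Q} in full. Theorem \ref{poly} reduces it,
in complete generality, to a question about growth that does not mention
preperiodic points (Question \ref{growthQ}).

The paper is organized as follows. Section \ref{orbit-sec} collects tools
for semigroups with no free pair. In Section \ref{poly-sec} we prove
Theorem \ref{poly}; the main point is that commutators, which are a priori
correspondences, become automorphisms of a finite cover. In Section
\ref{etale-sec} we prove Theorem \ref{growth}. The part of the fundamental
group contracted by the semigroup turns out to be solvable, and a point
count over a finite field makes the action on its abelian layers linear.
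Section \ref{ram-sec} treats amplified maps and completes the proof of
Theorem \ref{main}.

We work over an algebraically closed field $k$. Varieties are reduced and
quasiprojective but may be reducible. We adjoin the identity to all
semigroups, and $ab$ means $a\circ b$.

\section{Finite orbits}\label{orbit-sec}

Throughout this section, $S$ is a finitely generated semigroup of finite
surjective endomorphisms of a variety $X$, with no free pair.

\begin{lem}\label{ore}
For all $a,b\in S$ we have $Sa\cap Sb\ne\emptyset$. If $S$ is
cancellative, then also $aS\cap bS\neq\emptyset$.
\end{lem}
\begin{proof}
Two distinct words in $a,b$ give the same map. By surjectivity we may
cancel their common final letters. If both words remain nonempty, we are
done. Otherwise we have, say, $wa=1$, and then $(bw)a=b$. The second
statement is symmetric.
\end{proof}

Write $a\sim b$ if $ua=ub$ for some $u\in S$. By Lemma \ref{ore} this is a
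congruence, and $S/{\sim}$ is cancellative and embeds in a group of
fractions $\Gamma(S)$, whose elements have the form $a^{-1}b$. Any action
of $S$ by bijections extends to $\Gamma(S)$. If $S$ is cancellative and
acts on a group or field $A$ by injective endomorphisms, then $\Gamma(S)$
acts by automorphisms on the direct limit $\bigcup_{w\in S}w^{-1}A$.

By a \emph{model} we mean a flat quasiprojective scheme $\cX$ over a
finitely generated subring $R\subseteq k$, with $\cX_k=X$, on which $S$
acts by finite surjective morphisms. Models exist, and we may arrange that
finitely many given points lie in $\cX(R)$. The next lemma extends an
argument of Scanlon for a single map (see \cite[Section 4]{BT}).

\begin{lem}\label{absorb}
If $F\subseteq\cX(R)$ is finite and $S$-stable, then the set
$A=\{y\in\cX(R) : wy\in F\text{ for some }w\in S\}$ is finite.
\end{lem}
\begin{proof}
The set $A$ is $S$-stable by Lemma \ref{ore}. Let $F_1$ be the finite set
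of points of $\cX(R)\setminus F$ that some generator sends into $F$. Choose
an ideal $I$ with $R/I$ finite such that $F\cup F_1$ injects into
$\cX(R/I)$. The reductions $\bar F\subseteq\bar A$ are finite and
$S$-stable, and each point of $\bar A$ is sent into $\bar F$ by some
element of $S$. Treating these points one at a time, we find $u\in S$ with
$u\bar A\subseteq\bar F$.

Let $y\in A$ and suppose that $uy\notin F$. Apply, letter by letter, a word
taking $uy$ into $F$. The last point outside $F$ lies in $F_1$ and reduces
into $\bar F$, contrary to the choice of $I$. Hence $A\subseteq u^{-1}(F)$.
\end{proof}

If $S$ acts on a finite set, we call a point $t$ \emph{recurrent} if
$t\in St'$ for every $t'\in St$. Every point of a minimal nonempty stable
subset is recurrent. The following lemma replaces passage to a subgroup of
finite index.

\begin{lem}\label{index}
Let $t$ be a recurrent point of a finite $S$-set, let $S_t$ be its
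stabilizer, and let $f\in S_t$. There is a finitely generated subsemigroup
$S'\subseteq S_t$ containing $f$ such that:
\begin{itemize}
\item[(i)] for every $x\in X$, if $S'x$ is finite then $Sx$ is finite;
\item[(ii)] $\Gamma(S')$ embeds in $\Gamma(S)$ as a subgroup of finite
index.
\end{itemize}
\end{lem}
\begin{proof}
For each $t'\in St$ choose $r_{t'}\in S$ with $r_{t'}t'=t$, taking $r_t=1$.
For each $t'\in St$ and each generator $s$, Lemma \ref{ore} gives $p,q$
with
\[ p\,r_{st'}\,s=q\,r_{t'}. \]
Evaluating at $t'$ shows that $pt=qt$. After multiplying on the left by
$r_{pt}$, we may assume that $p,q\in S_t$. Let $S'$ be generated by $f$ and
these finitely many $p,q$.

We claim that for every $w\in S$ there are $u,v\in S'$ with $u\,r_{wt}w=v$.
This is clear for $w=1$. Assume it for $w$, let $s$ be a generator, and
take the $p,q$ attached to $(wt,s)$. Lemma \ref{ore} for $S'$ gives
$a,b\in S'$ with $au=bq$. Then $bp\,r_{swt}\,sw=bq\,r_{wt}w=av$, which
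proves the claim.

If $S'x$ is finite, the claim and Lemma \ref{absorb} for $S'$ show that the
points $r_{wt}wx$ form a finite set. This gives (i), since the $r_{t'}$ are
finitely many finite maps. By the claim, every element of $S$ has a left
multiple in $S'$, so $S'/{\sim}$ injects into $S/{\sim}$. The claim also
shows that the $S$-orbit of the trivial coset in $\Gamma(S)/\Gamma(S')$ is
finite. This orbit is therefore $\Gamma(S)$-stable, which gives (ii).
\end{proof}

We note that $\Prep^{**}(f)=\Prep^{**}(f^m)$. If $\nu:X'\lra X$ is finite
and $\nu f'=f\nu$, then $\nu^{-1}\Prep^{**}(f)\subseteq\Prep^{**}(f')$.

\begin{lem}\label{reduce}
In proving Theorems \ref{main} and \ref{poly}, we may assume that $X$ is
normal and irreducible.
\end{lem}
\begin{proof}
The elements of $S$ permute the components of $X$, so they lift to the
normalization. Lift $x$, and apply Lemma \ref{index} to the component
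containing the lift and to a power of $f$ that preserves it. Then restrict
to this component. Being \'etale, being amplified, having polynomial
growth, and having no free pair are all preserved.
\end{proof}

Finally, we use the following theorem of Okni\'nski and Salwa \cite{OS}.

\begin{thm}\label{os}
A finitely generated subsemigroup of $\GL_n$ over a field that has no free
pair generates a virtually nilpotent group.
\end{thm}

It applies to every linear representation of $\Gamma(S)$, because free
pairs lift from homomorphic images.

\begin{lem}\label{solv}
If $\Gamma(S)$ is virtually solvable, then it is virtually nilpotent.
\end{lem}
\begin{proof}
By a theorem of Groves, a finitely generated virtually solvable group that
is not virtually nilpotent has a subgroup of finite index that maps to the
affine group of a field with an image that is not virtually nilpotent; see
\cite[Theorem 1.6 and Sections 4--5]{Breuillard}. Inducing this
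representation to $\Gamma(S)$ would contradict Theorem \ref{os}.
\end{proof}

\section{Polynomial growth}\label{poly-sec}

In this section $X$ is normal and irreducible, and $S$ is a finitely
generated semigroup of finite surjective endomorphisms with no free pair.
Our first step is to make $S$ cancellative. We use Hrushovski's theorem
\cite{Hrushovski, Varshavsky}, as Fakhruddin \cite{Fakhruddin} and Amerik
\cite{Amerik} do for a single map: if $\phi$ is a dominant self-map of a
geometrically irreducible variety over $\bF_q$ and $U$ is a nonempty open
subset, then $\phi(y)=\mathrm{Frob}_q^n(y)$ for some $y\in U(\bar\bF_q)$
and $n\geq1$.

\begin{prop}\label{cancel}
Suppose that $\Gamma=\Gamma(S)$ is nilpotent, and let $f\in S$. Then $S$
has a finitely generated cancellative subsemigroup $S'$ that contains a
power of $f$ and satisfies (i) and (ii) of Lemma \ref{index}.
\end{prop}
\begin{proof}
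Take a normal integral model $\cX$ with geometrically integral fibers. For
a geometric point $t$, let $\cO_t$ be the strictly henselian local ring,
which is a normal domain. For $s\in S$, let $e_s(t)$ be the separable
degree of the extension of fraction fields given by
$s^*:\cO_{st}\lra\cO_t$. We have $e_{ab}(t)=e_a(bt)e_b(t)$.

Let $\phi$ be the product of all the generators. It factors as a purely
inseparable map followed by a generically \'etale one, so $e_\phi=1$ on a
dense open set $\cU$. Choose a closed point of $\Spec R$ whose fiber $X_0$
meets $\cU$. Hrushovski's theorem gives a $\phi$-periodic point $y$ of
$X_0$ whose cycle lies in $\cU$. Let $T$ be the set of points of $X_0$ over
a finite field over which $y$ is defined.

For $t,t'\in T$, write $t\approx t'$ if $ut=ut'$ for some $u\in S$. By
Lemma \ref{ore} this is an equivalence relation, $S$ permutes its classes,
and the ratio $e_u(t)/e_u(t')$ does not depend on the choice of $u$. So
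there is a function $\lambda:T\lra\bQ_{>0}$ for which this ratio equals
$\lambda(t)/\lambda(t')$. The quantity
\[ c(s,t)=e_s(t)\,\lambda(st)/\lambda(t) \]
then depends only on $s$ and the class of $t$, and
$c(ab,t)=c(a,bt)c(b,t)$. It defines an action of $S$ by bijections on
$(T/{\approx})\times\bQ_{>0}$, and hence extends to a cocycle on $\Gamma$.

Let $\Omega$ be the $\Gamma$-orbit of the class of $y$, and let $\Gamma_1$
be the kernel of the action on $\Omega$. For $\tau\in\Omega$, the map
$\log c(\cdot,\tau)$ is a homomorphism $\Gamma_1\lra\bR$, and these
homomorphisms are conjugate under $\Gamma$. As $\Gamma$ is finitely
generated and nilpotent, every homomorphism to $\bR$ from a subgroup of
finite index extends uniquely to $\Gamma$. So all of them are restrictions
of one homomorphism $\delta:\Gamma\lra\bR$. If $s\in S$ fixes a point $t$
whose class lies in $\Omega$, then passing to a power of $s$ in $\Gamma_1$
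shows that
\[ \delta(s)=\log e_s(t). \]
Every $s\in S$ has a periodic point in $Sy$, so $\delta\ge0$ on $S$. The
choice of $y$ gives $\delta(\phi)=0$. Thus $\delta$ vanishes on each
generator, and $\delta=0$.

Choose an $f$-periodic point $t$ in a minimal nonempty $S$-stable subset of
$Sy$, and let $S'\subseteq S_t$ be given by Lemma \ref{index} for a power
of $f$ fixing $t$. For $u\in S'$ we have $e_u(t)=1$, so $\cO_t$ is purely
inseparable over $u^*\cO_t$. If $ua=ub$ with $a,b\in S'$, then $a^*$ and
$b^*$ agree on $u^*\cO_t$, hence on $\cO_t$. Therefore $a=b$.
\end{proof}

The next proposition is a counterpart for function fields of the flatness
of nilpotent groups of automorphisms of totally disconnected groups, due to
Shalom and Willis \cite{SW}. We write $N_1=\Gamma\supseteq
N_2\supseteq\cdots$ for the lower central series of a group $\Gamma$.

\begin{prop}\label{cover}
Suppose that $S$ is cancellative and that $\Gamma=\Gamma(S)$ is nilpotent.
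There are a normal irreducible variety $X'$ and a finite surjective map
$X'\lra X$ such that the action of $S$ lifts to $X'$ and extends to an
action of the semigroup $N_2S\subseteq\Gamma$ by finite surjective
morphisms.
\end{prop}
\begin{proof}
Let $K=k(X)$. By the second part of Lemma \ref{ore}, we may form the direct
limit of $K$ along the maps $s^*$. The group $\Gamma$ acts on this field,
with $s^{-1}$ acting on $K$ as $s^*$. Call a subfield $F$ \emph{good} if it
is a finite extension of $K$ and $sF\supseteq F$ for all $s\in S$. For such
$F$ we have $[sF:F]=[sK:K]=\deg s$. The function
$\gamma\mapsto[F\cdot\gamma F:F]$ is submultiplicative, so
\begin{equation}\label{deg}
[F\cdot\gamma F:F]\le d^{|\gamma|},
\end{equation}
where $d$ is the largest degree of a generator and $|\gamma|$ is the word
length in $\Gamma$. This bound does not depend on $F$.

We show by descending induction on $i\ge2$ that some good field is
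$N_i$-stable. For large $i$ we take $K$. Let $F$ be good and
$N_{i+1}$-stable, and let $z=[a,b]$ with $a\in\Gamma$ and $b\in N_{i-1}$.
Put
\[ F_n=F\cdot zF\cdots z^nF. \]
Since $z$ is central modulo $N_{i+1}$, each $F_n$ is good and
$N_{i+1}$-stable. For $n=m^2$ we have $z^n\equiv[a^m,b^m]$ modulo
$N_{i+1}$. Applying \eqref{deg} to $F_n$ gives
\[ [F_{2n}:F_n]=[F_n\cdot z^nF_n:F_n]\le d^{\,2m(|a|+|b|)}. \]
If the chain $F_0\subseteq F_1\subseteq\cdots$ were strictly increasing,
the left side would be at least $2^{m^2}$. So $F_j=F_{j+1}$ for some $j$,
that is, $zF_j\subseteq F_j$. Equality holds because the relative degree of
$\gamma F_j$ and $F_j$ is a homomorphism $\Gamma\lra\bQ_{>0}$, which kills
$z$. Finitely many such commutators generate $N_i/N_{i+1}$, and we treat
them in turn. As they commute modulo $N_{i+1}$, each step preserves
stability under the earlier ones. This completes the induction.

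Let $X'$ be the normalization of $X$ in a good $N_2$-stable field. Then $S$
acts on $X'$ by finite surjective morphisms and $N_2$ acts by birational
maps. If $c=a^{-1}b\in N_2$ with $a,b\in S$, then $ac=b$ and $a$ is finite,
so the closure of the graph of $c$ is finite and birational over $X'$. By
normality $c$ is a morphism. Thus $N_2$ acts by automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The semigroup $S$ has no free pair, and by Lemma \ref{reduce} we may assume
that $X$ is normal and irreducible. A theorem of Grigorchuk
\cite{Grigorchuk} says that a finitely generated cancellative semigroup of
polynomial growth has a virtually nilpotent group of fractions. Hence
$\Gamma(S)$ is virtually nilpotent. Applying Lemma \ref{index} to a finite
coset space and then Proposition \ref{cancel}, we may assume that $S$ is
cancellative and $\Gamma=\Gamma(S)$ is nilpotent. We replace $X$ by the
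cover of Proposition \ref{cover} and lift $x$, so that $M=N_2S$ acts on
$X$.

Since $X$ is normal, going-down holds for each $w\in M$: an irreducible
curve through $wx$ is the image of an irreducible curve through $x$. In
particular, a periodic point $f^jx$ again lies in $\Prep^{**}(f)$. If its
$S$-orbit is finite, then so is $Sx$, by Lemmas \ref{ore} and \ref{absorb}.
After replacing $x$ by $f^jx$ and $f$ by a power, we may therefore assume
that $fx=x$.

Put $M_i=M\cap N_i$, so that $M_1=M$ and $M_i=N_i$ for $i\geq 2$. We show
by descending induction that $M_ix$ is finite. Suppose that $N_{i+1}x$ is
finite. Since $N_{i+1}$ is finitely generated, it has a characteristic
subgroup $P$ of finite index that fixes $x$. As $P$ is normal in $\Gamma$,
the closed set $\Fix(P)$ is $M$-stable. For $c\in N_i$, the conjugates
$f^jcf^{-j}$ lie in $cN_{i+1}$, hence in finitely many cosets of $P$. Since
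$N_i$ is finitely generated, some power $f^m$ commutes with $N_i$ modulo
$P$. Put
\[ Z=\Fix(P)\cap\Fix(f^m). \]

Let $w\in M_i$, and write $wf^m=pf^mw$ with $p\in P$. This identity shows
that $wZ\subseteq Z$, and that $wf^my=wy$ whenever $wy\in Z$. So $f^m$ maps
each fiber of $w$ over $Z$ to itself. If $e$ bounds the sizes of these
fibers and $n=m\cdot e!$, it follows that
$w^{-1}(Z)\subseteq\Prep_{n,n}(f)$. A curve in $Z$ through $wx$ would lift
by going-down to a curve in $\Prep_{n,n}(f)$ through $x$, which is
impossible. Hence $M_ix$ consists of isolated points of $Z$, and is finite.
The case $i=1$ proves the theorem.
\end{proof}

The next two examples, both in characteristic 0, show that surjectivity and
finiteness are needed in Theorem \ref{poly} and in Question \ref{Q}.

\begin{example}\label{surj-ex}
Let $X=\bP^1\times\{1,2\}$, and define finite \'etale maps by
\[ f(z,i)=(2z,1),\qquad g(z,1)=(z,1),\qquad g(z,2)=(z+1,2). \]
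Since $gf=f$, every word equals some $f^mg^n$, so the growth is polynomial.
The point $(0,2)$ lies in $\Prep^{**}(f)$ but not in $\Prep(g)$.
\end{example}

\begin{example}
Let $X=\{(b,u,[s:t])\in\bA^2\times\bP^1 : bt=us\}$. The maps
\[ f(b,u,[s:t])=(b,2u,[s:2t]),\qquad
   g(b,u,[s:t])=(b+1,(b+1)u,[1:u]) \]
are commuting birational morphisms. The point $x=(0,0,[0:1])$ is an
isolated fixed point of every iterate of $f$, but $g^nx=(n,0,[1:0])$ for
$n\ge1$.
\end{example}

\section{\'Etale endomorphisms}\label{etale-sec}

We begin with two lemmas on a topologically finitely generated profinite
group $\pi$. They are close to results of Reid \cite{Reid}, and we include
proofs of the versions we need. Let $I_n$ be the intersection of the open
subgroups of $\pi$ of index at most $n$. The $I_n$ are open, form a basis
of neighborhoods of $1$, and are mapped into themselves by every continuous
endomorphism. An endomorphism $\phi$ \emph{contracts} a subgroup $D$ if for
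each $n$ we have $\phi^jD\subseteq I_n$ for all large $j$.

\begin{lem}\label{split}
Let $S$ be a finitely generated semigroup acting on $\pi$ by injective
continuous endomorphisms with open images. Suppose that
$Sa\cap Sb\ne\emptyset$ and $aS\cap bS\ne\emptyset$ for all $a,b\in S$.
Then $\pi=D\rtimes Q$ for closed subgroups $D,Q$ with $s^{-1}D=D$ and
$sQ=Q$ for all $s\in S$, and some $\phi\in S$ contracts $D$.
\end{lem}
\begin{proof}
Consider the action on the finite group $\pi/I_n$. By the hypotheses, the
kernels of the elements of $S$ have a largest member $C_n$, and their
images have a smallest member $Q_n$. If $w_1$ has image $Q_n$ and $w_2$ has
kernel $C_n$, then all powers of $w=w_1w_2$ have both. An idempotent power
gives $\pi/I_n=C_n\rtimes Q_n$. Considering $ws$ and $sw$ shows that
$s^{-1}C_n=C_n$ and $sQ_n=Q_n$. One $w$ can serve for both $n$ and $n+1$,
so these decompositions are compatible. Their limit is $\pi=D\rtimes Q$.
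For every $n$, some $w\in S$ has $wD\subseteq I_n$.

Call an open subgroup $M$ of $D$ \emph{maximal} if it is maximal among the
proper open subgroups of $D$ that are normal in $\pi$. Let $B$ be the
largest value of $[D:sD]!$ for a generator $s$. We claim that $[D:M]\le B$
for maximal $M$, by induction on the length of a shortest word $w$ with
$wD\subseteq M$. Write $w=sw'$ with $s$ a generator. If $(sD)M\ne D$, then
the core of $(sD)M$ in $D$ is normalized by $Q=sQ$, so it equals $M$, and
the claim follows. Otherwise $s$ induces an isomorphism $D/M'\lra D/M$,
where $M'=s^{-1}M$. Since $sQ=Q$, the subgroup $M'$ is maximal, and
$w'D\subseteq M'$. The inductive hypothesis now gives the claim.

It follows that $MQ\supseteq I_B$, and so $M\supseteq D\cap I_B$, for every
maximal $M$. Choose $\phi\in S$ with $\phi D\subseteq I_B$. Let
$K_n\subseteq C_n$ be the kernel of a high power of $\phi$ on $\pi/I_n$.
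Then $\phi$ acts bijectively on $C_n/K_n$. If $K_n\ne C_n$, a maximal $M$
containing the preimage of $K_n$ in $D$ would satisfy $(\phi D)M=D$,
whereas $\phi D\subseteq M$. Thus $K_n=C_n$ for all $n$, and $\phi$
contracts $D$.
\end{proof}

We need two results of Gl\"ockner and Willis \cite{GW}. Let $G\neq 1$ be a
totally disconnected locally compact group with an automorphism $\phi$ such
that $\phi^ng\to1$ for all $g\in G$.
\begin{itemize}
\item[(a)] The group $G$ has a finite subnormal series of closed
$\phi$-stable subgroups in which each factor is either abelian or of the
form $F^{(-\mathbb N)}\times F^{\mathbb N_0}$, with $F$ a nonabelian finite
simple group \cite[Theorems A and 3.3]{GW}.
\item[(b)] If $D$ is a compact open subgroup with $\phi D\subseteq D$, then
its core $J$ in $G$ is nontrivial, $\phi J\subseteq J$, and
$\bigcup_n\phi^{-n}J$ is a closed normal subgroup in which $J$ is open
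\cite[Proposition 4.1]{GW}.
\end{itemize}

\begin{lem}\label{Dsolv}
Let $\pi=D\rtimes Q$, and let $\phi$ be an injective continuous
endomorphism with open image such that $\phi Q=Q$, $\phi D\subseteq D$, and
$\phi$ contracts $D$. Then $D$ is solvable.
\end{lem}
\begin{proof}
We use induction on $[D:\phi D]$, and may assume that $D\ne1$. In the
direct limit of $\pi$ along $\phi$, let $G=\bigcup_n\phi^{-n}D$, with $D$
as an open subgroup. Let $J$ be as in (b), and put
$H=\bigcup_n\phi^{-n}J$. For $n\ge0$, the group $\phi^nJ$ is normal in $G$
and normalized by $Q$, so it is normal in $\pi$. The quotients
$\phi^nJ/\phi^{n+1}J$ are isomorphic, of some finite order $m$. Each of
them is therefore centralized by $I_{m!}$, which contains $\phi^nJ$ for
large $n$. So they are abelian, and $J$ is prosolvable. This excludes the
nonabelian factors in (a) for $H$, and hence $H$ is solvable. The
hypotheses pass to $\pi/(H\cap D)$, with a smaller index, so
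$D/(H\cap D)$ is solvable as well.
\end{proof}

We now fix an irreducible projective variety $X$ and a finitely generated
semigroup $S$ of \'etale endomorphisms with no free pair. Choose a
projective model $\cX$ with geometrically integral fibers, over a normal
ring $R$, on which $S$ acts by finite \'etale maps. Let $X_0$ be its fiber
over a point $\Spec\bF_q\lra\Spec R$, with $X_0(\bF_q)\ne\emptyset$. For
$a,b\in S$ and $y\in X_0(\bF_q)$, we have
\begin{equation}\label{rigid}
a\sim b\ \text{ and }\ ay=by\quad\Longrightarrow\quad a=b.
\end{equation}
Indeed, if $ua=ub$ with $u$ \'etale, then the equalizer of $a$ and $b$ is
open and closed in $\cX$.

Suppose that $S$ fixes a point $y\in X_0(\bF_q)$. Then $S$ is cancellative
by \eqref{rigid}. It acts by injective endomorphisms with open images on
\[ \pi=\pi_1(\bar X_0,y),\qquad \bar X_0=X_0\times\bar\bF_q, \]
and this group is topologically finitely generated \cite[X.2.9]{SGA1}. The
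action commutes with the Frobenius automorphism $\Phi$ of $\pi$ defined by
$y$. Let $D,Q,\phi$ be given by Lemma \ref{split}; by their construction,
$D$ and $Q$ are $\Phi$-stable.

\begin{lem}\label{count}
For each $r\ge1$ there is a constant $b_r$ with the following property. If
$V$ is a $\Phi$-stable subgroup of $\pi$ containing $w\pi$ for some
$w\in S$, then $\Phi^r$ has at most $b_r$ fixed points on $\pi/V$.
\end{lem}
\begin{proof}
The subgroup $V$ gives a factorization $X_0\lra Y\lra X_0$ of $w$ into
finite \'etale covers over $\bF_q$. The fixed points in question are the
$\bF_{q^r}$-points of $Y$ above $y$. For $\ell\nmid q$, the trace map shows
that $H^*(\bar Y,\bQ_\ell)$ embeds in $H^*(\bar X_0,\bQ_\ell)$, compatibly
with Frobenius. By the Grothendieck--Lefschetz formula we may take
$b_r=\sum|\alpha|^r$, where $\alpha$ runs over the Frobenius eigenvalues on
$H^*(\bar X_0,\bQ_\ell)$, embedded in $\mathbb C$.
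\end{proof}

The group $\Gamma=\Gamma(S)$ and the automorphism $\Phi$ act on the direct
limit $\bigcup_w w^{-1}\pi$. Its subgroup $C=\bigcup_w w^{-1}D$ is stable
under $\Gamma$, $\Phi$, and conjugation by $\pi$, and $C\cap\pi=D$. We give
$C$ the topology in which $D$ is open.

\begin{prop}\label{linear}
The image of $\Gamma$ in $\Aut(C)$ is virtually solvable.
\end{prop}
\begin{proof}
The group $C$ is a directed union of copies of $D$, so it is solvable by
Lemma \ref{Dsolv}. Let $C^{j}$ be the closure of its $j$-th derived
subgroup. The automorphisms acting trivially on all factors of a finite
normal series form a nilpotent group. It therefore suffices to consider the
action of $\Gamma$ on one factor $C^j/C^{j+1}$.

Put $D^j=C^j\cap D$, a closed normal subgroup of $\pi$, and let
$A=D^j/D^{j+1}$. Then $C^j/C^{j+1}=\bigcup_w w^{-1}A$. Each $s\in S$ acts
injectively on $A$ with finite cokernel, and $A=\varprojlim A/\phi^nA$.
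Choose $r$ such that $\Phi^r$ acts trivially on $A/\phi A$, and put
$T=\Phi^r-1$. Since $T\phi^nA\subseteq\phi^{n+1}A$, the group $A$ is a
compact module over
\[ \Lambda=\prod_{\ell\,\mid\,[A:\phi A]}\bZ_\ell[[T]], \]
and $S$ acts $\Lambda$-linearly.

Let $V=D^{j+1}\cdot\phi^n\pi$. We have $D^j\cap\phi^n\pi=\phi^nD^j$, so
$A/\phi^nA$ embeds $\Phi$-equivariantly in $\pi/V$. By Lemma \ref{count},
the kernel of $T$ on the finite group $A/\phi^nA$ has order at most $b_r$,
and hence so does its cokernel. Letting $n$ grow, we see that $A/TA$ is
finite. By Nakayama's lemma, $A$ is a finitely generated $\Lambda$-module.
Its support meets the locus $T=0$ only in closed points, so
$\tilde A=A[1/T]$ has finite length over $\Lambda[1/T]$, and the kernel of
$A\lra\tilde A$ is finite. This kernel vanishes, because $\phi$ both
permutes it and contracts it.

The elements of $S$ act injectively, hence bijectively, on $\tilde A$.
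Thus $\Gamma$ acts on $\tilde A$. It preserves the socle series and the
isotypic components of its factors, which are finite-dimensional vector
spaces over residue fields of $\Lambda[1/T]$. By Theorem \ref{os}, the
image of $\Gamma$ on each of these spaces is virtually nilpotent. So its
image in $\Aut(\tilde A)$ is virtually solvable. Finally, the kernel of
$\Gamma\lra\Aut(\tilde A)$ acts trivially on $A$. Being normal, it acts
trivially on every $w^{-1}A$, and hence on $C^j/C^{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Suppose that $S$ has no free pair. By \eqref{rigid}, the fibers of
$S\lra\Gamma(S)$ have at most $\#X_0(\bF_q)$ elements. So it suffices to
prove that $\Gamma(S)$ is virtually nilpotent. By Lemma \ref{index},
applied to a recurrent point $y\in X_0(\bF_q)$, we may assume that $S$
fixes $y$. By Lemma \ref{solv}, we need only show that $\Gamma=\Gamma(S)$
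is virtually solvable.

Let $R^{\mathrm{sh}}\subseteq k$ be the strict henselization of $R$ at the
chosen point, and let $\cX^{\mathrm{sh}}$ be the base change of $\cX$. An
\'etale endomorphism of $\cX^{\mathrm{sh}}$ fixing $y$ is determined by the
automorphism it induces on the strictly henselian local scheme at $y$. We
identify $\Gamma$ with the group generated by these germs for $s\in S$.

Let $\Gamma_0$ be the kernel of $\Gamma\lra\Aut(C)$, and let
$\gamma=a^{-1}b\in\Gamma_0$ with $a,b\in S$. Then
\[ a\pi=aD\rtimes Q=bD\rtimes Q=b\pi, \]
so $a$ and $b$ are isomorphic as pointed covers of $\bar X_0$. The
categories of finite \'etale covers of $\bar X_0$ and of
$\cX^{\mathrm{sh}}$ are equivalent \cite[Tag 0A48]{Stacks}. Hence $b=ac$
for an automorphism $c$ of $\cX^{\mathrm{sh}}$ fixing $y$, and $\gamma$ is
the germ of $c$. This embeds $\Gamma_0$ in $\Aut(X)$.

Pullback by each $s\in S$ is injective, hence bijective, on the
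finite-dimensional spaces $N^1(X)_{\bQ}$ and $H^0(X,T_X)$. So $\Gamma$ acts
on both, with virtually nilpotent images by Theorem \ref{os}. Let
$\Gamma_1$ be the subgroup of $\Gamma_0$ acting trivially on both. By
Proposition \ref{linear}, $\Gamma/\Gamma_1$ is virtually solvable.

The automorphisms of $X$ acting trivially on $N^1(X)_\bQ$ are the points of
a smooth algebraic group $G$ of finite type \cite[Section 2]{Brion}, whose
Lie algebra lies in $H^0(X,T_X)$. The group $\Gamma_1\cap G^0$ acts
trivially on this Lie algebra, and so on the Lie algebra of the maximal
semisimple quotient of $G^0$. Its image in that quotient is therefore
central. Thus $\Gamma_1\cap G^0$ is solvable, and $\Gamma$ is virtually
solvable.
\end{proof}

\section{Ramified endomorphisms}\label{ram-sec}

It remains to treat amplified maps. We adapt the ping-pong argument on
height functions of \cite{BHPT, Beaumont}. Since $f^*$ may now have
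eigenvalues of modulus at most one, we apply that argument only to the
expanding directions, and handle the contracting ones with Lemma
\ref{absorb}.

\begin{prop}\label{amp}
Let $S$ be a finitely generated semigroup of finite surjective
endomorphisms of a projective variety $X$, with no free pair. If $f\in S$
is amplified, then $Sx$ is finite for every $x\in\Prep(f)$.
\end{prop}
\begin{proof}
Powers of $f$ are amplified, so as in Lemma \ref{reduce} we may assume that
$X$ is normal and irreducible. Let $f^*L\otimes L^{-1}$ be ample. Choose an
infinite finitely generated field $K$ over which $X$, $S$, $L$, and $x$ are
defined. The space $V=\Pic(X_K)\otimes\bR$ is finite-dimensional
\cite[Chapter 2]{Lang}, and taking norms shows that $S$ acts on it by
invertible maps. By Theorem \ref{os} and Lemma \ref{index}, we may assume
that $S$ acts through a connected nilpotent algebraic group. Semisimple
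elements of such a group are central. Hence $S$ preserves the decomposition
\[ V=V_+\oplus V_0\oplus V_- \]
according to whether the eigenvalues of $f^*$ have modulus $>1$, $=1$, or
$<1$.

We claim that $V_+\oplus V_-$ contains an ample class. If not, consider the
linear forms that vanish on $V_+\oplus V_-$ and are nonnegative on the open
ample cone. They form a nonzero closed convex cone that contains no line
and is stable under $f$. By the Perron--Frobenius theorem it contains an
eigenvector $\alpha$, whose eigenvalue is positive and of modulus one. Then
$\alpha(f^*L-L)=0$, although $\alpha$ is positive on ample classes. This
proves the claim.

We use a theory of heights over $K$ with the Northcott property, namely
Moriwaki's \cite{Moriwaki} in characteristic 0 and that of a function field
over a finite field in characteristic $p$. Choosing heights for a basis of
$V$ gives a map
\[ h=(h_+,h_0,h_-):X(\bar K)\lra V^* \]
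such that $h\circ s-s_*h$ is bounded for each $s\in S$, where $s_*$ is the
transpose of $s^*$. The maps $X(\bar K)\lra V_+^*$ at bounded distance from
$h_+$ form a complete metric space. Each $s$ acts on it by the injective
Lipschitz map $T_s\xi=s_*^{-1}\circ\xi\circ s$. The Lipschitz constant of
$T_f^n$ tends to zero, so $T_f$ has a unique fixed point $\hat h$.

Suppose that $T_s\hat h\ne\hat h$ for some $s$. Take a ball whose interior
contains both points. For large $n$, the injective maps $T_f^n$ and
$T_sT_f^n$ send this ball to disjoint subsets of itself. Then $f^n$ and
$f^ns$ form a free pair, which is excluded. So $\hat h\circ s=s_*\hat h$
for all $s\in S$. Since $x$ is preperiodic under $f$, we have
$\hat h(x)=0$. Thus $\hat h$ vanishes on $Sx$, and $h_+$ is bounded there.

All eigenvalues of $f_*$ on $V_-^*$ have modulus less than one, so
$\limsup_n\|h_-(f^ny)\|$ is bounded independently of $y$. By the claim and
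the Northcott property, there is a finite set $Y\subseteq Sx$ such that for
every $y\in Sx$ we have $f^ny\in Y$ for all large $n$. The points whose
whole $f$-orbit lies in $Y$ form a finite $f$-stable set, and every point
of $Sx$ is eventually mapped into it by $f$. Take a model with
$x\in\cX(R)$. Lemma \ref{absorb}, applied to the semigroup generated by
$f$, shows that $Sx$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S$ has no free pair. If $f$ is amplified, we apply
Proposition \ref{amp}. If $S$ consists of \'etale maps, we may assume by
Lemma \ref{reduce} that $X$ is irreducible. Then $S$ has polynomial growth
by Theorem \ref{growth}, and Theorem \ref{poly} gives (i).
\end{proof}

\begin{cor}\label{rank-one}
If $X$ is a normal irreducible projective variety of Picard number one,
then the conclusion of Theorem \ref{main} holds for every finitely
generated semigroup $S$ of surjective endomorphisms and every $f\in S$.
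\end{cor}
\begin{proof}
Each element of $S$ is either amplified or an automorphism. By Theorem
\ref{main}, we may assume that $S$ has no free pair, that $f$ is an
automorphism, and that some $g\in S$ is amplified. The periodic points of
$g$ are Zariski dense \cite[Theorem 5.1]{Fakhruddin}, and they have finite
$f$-orbits by Proposition \ref{amp}. As $f$ acts trivially on
$N^1(X)_\bQ$, some power of $f$ generates a dense subgroup of a connected
algebraic group of automorphisms. This group fixes every point with a
finite $f$-orbit, so it is trivial. Hence $f$ has finite order, and
$\Prep^{**}(f)$ is empty.
\end{proof}

By Theorem \ref{poly} and Lemma \ref{reduce}, a positive answer to the
following question would give a positive answer to Question \ref{Q}, with
finite orbits, in every remaining case.

\begin{quest}\label{growthQ}
Does every finitely generated semigroup of finite endomorphisms of an
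irreducible quasiprojective variety have polynomial growth or contain a
free pair?
\end{quest}

\end{document}
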